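# The Broadhurst–Roberts conjecture for Kloosterman moments at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadhurst and Roberts conjectured an explicit functional equation for the $L$-function of the $k$-th symmetric power moments of Kloosterman sums. Fresán, Sabbah and Yu proved it for odd $k$. For even $k$ they proved a functional equation in which the Euler factor at 2, the conductor exponent at 2 and the sign were undetermined. We determine all three for every even $k$, which completes the proof of the conjectured functional equation. The main new result is that the associated Galois representations are semistable at 2, with monodromy of rank $\lfloor k/6\rfloor$.

## 1. Introduction

Let $\psi$ be a nontrivial additive character of $\mathbb F_q$. For $a\in\mathbb F_q^\times$ write
$$\mathrm{Kl}(a;q)=\sum_{x\in\mathbb F_q^\times}\psi(x+a/x)=-(\alpha_a+\beta_a),\qquad \alpha_a\beta_a=q .$$
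The $k$-th symmetric power moment is
$$K_k(q)=\sum_{a\in\mathbb F_q^\times}\sum_{i=0}^k\alpha_a^i\beta_a^{k-i}.$$

Throughout, $k=2n\ge 6$ is even; for $k=2,4$ the $L$-function is trivial. Put $m=2\lfloor (k-1)/4\rfloor$. Let $\delta_j=1$ if $j\mid k$, and $\delta_j=0$ otherwise. Frobenius elements are geometric.

Yun [Y] and Fresán–Sabbah–Yu [FSY] constructed a compatible system $V=\{V_\ell\}$ of $m$-dimensional representations of $G_{\mathbb Q}$, which we take to be semisimple, such that
$$\operatorname{Tr}(\mathrm{Frob}_p\mid V_\ell)=-K_k(p)-1-\delta_4\,p^n\quad\text{for almost all }p. \tag{1}$$

### Previous results

The ramification of $V$ at odd primes is described in [Y] and [FSY]. Theorem 1.3 of [FSY] gives a functional equation for $L(V,s)$ with an unspecified Euler factor at 2, conductor exponent $r_k$ at 2, and sign $\varepsilon_k$. From numerical experiments, Broadhurst and Roberts conjectured that
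$$r_k=\Big\lfloor \frac k6\Big\rfloor,\qquad \varepsilon_k=(-1)^{t_k},\qquad t_k=\Big\lfloor \frac k8\Big\rfloor+\sum_{p\equiv1\,(4)}\Big\lfloor\frac k{2p}\Big\rfloor+\sum_{p\equiv3\,(4)}\Big\lfloor\frac k{4p}\Big\rfloor+\delta_8 . \tag{2}$$
See [B], [BR], and [FSY, §1.1] for this formulation.

The cases $k=6$ and $k=8$ follow from the modularity theorems of Hulek–Spandaw–van Geemen–van Straten [HSGS] and Yun–Vincent [Y]. To my knowledge, no case with $k\ge10$ was known. The recent account in [LTY, §1.1] records detailed knowledge of the ramification only for $p>2$.

### Results

Let $\mathrm{Kl}_2$ be Deligne's Kloosterman sheaf in characteristic $p\ne\ell$, and put
$$H_p=H^1_c(\mathbb G_{m,\overline{\mathbb F}_p},\mathrm{Sym}^k\mathrm{Kl}_2).$$
Let $U_p$ be the image of $H_p$ in ordinary cohomology, and put $M_p(T)=\det(1-T\,\mathrm{Frob}_p\mid U_p)$.

Let $\eta$ be the unramified quadratic character of $G_{\mathbb Q_p}$. Let $\mathrm{St}$ be the two-dimensional Weil–Deligne representation with trivial inertia action, Frobenius eigenvalues $p^n,p^{n+1}$, and monodromy $N\neq0$. Define $c_p^+$ and $c_p^-$ by the following table.

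| | $c_p=c_p^++c_p^-$ | $c_p^+$ |
|---|---|---|
| $p=2$ | $\lfloor k/6\rfloor$ | $\lfloor k/8\rfloor$ |
| $p\equiv1 \pmod 4$ | $\lfloor k/(2p)\rfloor$ | $\lfloor k/(2p)\rfloor$ |
| $p\equiv3 \pmod 4$ | $\lfloor k/(2p)\rfloor$ | $\lfloor k/(4p)\rfloor$ |

**Theorem A.** *For every prime $p$, the Frobenius-semisimple Weil–Deligne representation of $V$ at $p$ is*
$$U_p^{\rm ss}\ \oplus\ \mathrm{St}^{\oplus c_p^+}\ \oplus\ (\mathrm{St}\otimes\eta)^{\oplus c_p^-}.$$

The new case is $p=2$. We include a short proof for odd $p$ because the global sign depends on all primes.

**Theorem B.** *Conjecture (2) holds for every even $k$. Precisely, put $\mathfrak N=\prod_p p^{c_p}$ and*
$$\Lambda_k(s)=\Big(\frac{\mathfrak N}{\pi^m}\Big)^{s/2}\prod_{j=1}^m\Gamma\Big(\frac{s-j}2\Big)\prod_p\frac1{M_p(p^{-s})\,(1-p^{n-s})^{c_p^+}(1+p^{n-s})^{c_p^-}} .$$
*Then $\Lambda_k$ is meromorphic on $\mathbb C$, and $\Lambda_k(s)=(-1)^{t_k}\Lambda_k(k+2-s)$.*

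**Corollary C.** *Every $V_\ell$ is semistable at every prime, in Fontaine's sense at $\ell$. The Zariski closure of its image is connected.*

### Method

We adapt the method of Chuang's arithmetic Picard–Lefschetz formula [C]. At an isolated diagonal singularity, he rescales the coordinates to replace the Milnor fibre by an affine hypersurface over the residue field. He computes Frobenius on this hypersurface through one-variable exponential sums. For Airy moments, he then takes the sign-isotypic part of the specialization sequence.

Our model of $V$ has a single singular point in characteristic 2, a triple point. Chuang's theorem does not apply to it, and two new features appear.

- The rescaled cubic is itself singular. Its nodes contribute $\lfloor k/8\rfloor$ to the rank of the monodromy.
- Its exponential sums involve characters of Witt vectors of length two. Together with the characteristic-two Airy sums of its boundary, they contribute the remaining $\lfloor k/6\rfloor-\lfloor k/8\rfloor$.

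We perform the rescaling by a blow-up, as in Illusie's treatment of homogeneous singularities [I2].

## 2. Quoted results

Besides the standard theory of nearby cycles, we use the following three facts.

**(F1)** [FSY, §1.3 and §5]. The system $V$ is weakly compatible, pure of weight $k+1$, and symplectic, with $V^\vee\cong V(k+1)$. Its Hodge types are $(2j,k+1-2j)$ and $(k+1-2j,2j)$ for $1\le j\le m/2$, each with multiplicity one.

**(F2)** Patrikis–Taylor [PT, Corollary 2.2], applied to $V$ as in [FSY]. For each $p$, the Frobenius-semisimple Weil–Deligne representation of $V_\ell$ at $p$ is independent of $\ell$, including $\ell=p$. It is pure of weight $k+1$. This means that it is graded by integral Frobenius weights, and that $N^i$ maps the part of weight $k+1+i$ isomorphically onto the part of weight $k+1-i$. Moreover, the completed $L$-function is meromorphic and satisfies
$$\Lambda(V,s)=\varepsilon(V,s)\Lambda(V^\vee,1-s),$$
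with the usual local $L$-factors and $\varepsilon$-factors.

**(F3)** For every $p$, including 2, the sheaf $\mathrm{Kl}_2$ has geometric monodromy group $\mathrm{SL}_2$ [K, Theorem 11.1]. Hence $H_p$ is the only nonzero compactly supported cohomology group of $\mathrm{Sym}^k\mathrm{Kl}_2$, and $\operatorname{Tr}(\mathrm{Frob}_q\mid H_p)=-K_k(q)$. By [D, 1.8.1 and 3.2.3], $U_p$ is pure of weight $k+1$ and the kernel of $H_p\to U_p$ has weights at most $k$.

Purity will let us recover $N$ from the semisimplified local representation. We can therefore work in Grothendieck groups of $\overline{\mathbb Q}_\ell$-representations. Write $\mathbb L=[\overline{\mathbb Q}_\ell(-1)]$. In all geometric arguments at $p$, we take $\ell\ne p$.

## 3. A model over $\mathbb Z$

### Sign Euler characteristics

For a quasi-projective variety $Y$ over a field $F$, with an action of the symmetric group $\mathfrak S_k$, put
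$$\chi(Y)=\sum_i(-1)^i\big[H^i_c(Y_{\overline F},\overline{\mathbb Q}_\ell)^{\rm sgn}\big].$$
If $F=\mathbb F_p$, this class is determined by the traces $s_Y(q)$ of $\mathrm{Frob}_q$ for $q=p^r$, $r\ge1$. The trace formula gives
$$s_Y(q)=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,\#\{y\in Y(\overline{\mathbb F}_p):F_q(y)=\sigma y\},$$
where $F_q$ is the $q$-power map. This has two consequences.

First, let $Y\to Y'$ be an equivariant torsor under a connected group $\Gamma$ whose action commutes with $\mathfrak S_k$. By Lang's theorem,
$$s_Y(q)=|\Gamma(\mathbb F_q)|\,s_{Y'}(q). \tag{3}$$

Second, if $Y\subset\mathbb A^k$ is locally closed and stable under permutations, then
$$s_Y(q)=\sum_f\mu(f). \tag{4}$$
Here $\mu$ is the Möbius function, and $f$ runs over the monic polynomials of degree $k$ over $\mathbb F_q$ whose tuple of roots lies in $Y$. Indeed, a tuple with a repeated entry is fixed by a transposition and contributes zero. A squarefree $f$ gives $k!$ tuples, and Frobenius permutes its roots with sign $(-1)^k\mu(f)=\mu(f)$.

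To evaluate (4), we use the following identity for a completely multiplicative function $\lambda$ on monic polynomials:
$$\sum_f\mu(f)\lambda(f)T^{\deg f}=L(\lambda,T)^{-1},\qquad L(\lambda,T)=\sum_f\lambda(f)T^{\deg f}. \tag{5}$$

### The model

Over $\mathbb Z$, let
$$X=\Big\{\sum_{i=1}^k x_i=\sum_{i=1}^k x_i^{-1}=0\Big\}\ \subset\ \mathbb G_m^k/\mathbb G_m .$$
It has odd relative dimension $k-3$. For $k=6$ it is an open part of the Barth–Nieto quintic studied in [HSGS].

**Lemma 1.** *We have $-\mathbb L^2\chi(X_{\mathbb F_p})=[H_p]-1$ and $-\mathbb L^2\chi(X_{\mathbb Q})=[V_\ell]+\delta_4\mathbb L^n$.*

*Proof.* For $a,b\in\mathbb F_q$ and $f$ with roots $x_i$, put $\lambda_{a,b}(f)=\psi(a\sum x_i+b\sum x_i^{-1})$ if $f(0)\ne0$, and $\lambda_{a,b}(f)=0$ otherwise. The $L$-functions are classical:
$$L(\lambda_{a,b},T)=\begin{cases}1+\mathrm{Kl}(ab;q)T+qT^2&\text{if }ab\ne0,\\ 1-T&\text{if exactly one of $a,b$ is zero},\\ (1-T)/(1-qT)&\text{if }a=b=0.\end{cases}$$
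Apply (3)–(5) and orthogonality of characters to the preimage of $X$ in $\mathbb G_m^k$. This gives
$$(q-1)s_X(q)=q^{-2}\big((q-1)K_k(q)+2(q-1)+(1-q)\big).$$
Thus $q^2s_X(q)=K_k(q)+1$. The first identity follows from (F3). The second follows from (1), generic base change and Chebotarev's theorem. ∎

**Lemma 2.** *The scheme $X$ has an $\mathfrak S_k$-equivariant compactification over $\mathbb Z$ which is smooth along its boundary, and whose boundary is a relative normal crossings divisor.*

*Proof.* Take the closure of $X$ in the smooth proper toric scheme whose fan consists of the Weyl chambers of type $A_{k-1}$. This toric scheme is covered by the $\mathfrak S_k$-translates of the affine space with coordinates $t_j=x_{j+1}/x_j$. In this chart, the equations of $X$ become
$$F=1+t_1+t_1t_2+\dots+t_1\cdots t_{k-1},\qquad G=1+t_{k-1}+t_{k-1}t_{k-2}+\dots+t_{k-1}\cdots t_1 .$$

Consider a geometric point of $F=G=0$ at which $J=\{j:t_j=0\}$ is nonempty. Modulo $(t_j)_{j\in J}$, the polynomial $F$ involves only the $t_i$ with $i<\min J$, and $G$ involves only those with $i>\max J$. At the point,
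$$t_1\frac{\partial F}{\partial t_1}=F-1=-1,\qquad t_{k-1}\frac{\partial G}{\partial t_{k-1}}=G-1=-1.$$
Hence $dF$, $dG$ and the $dt_j$ for $j\in J$ are linearly independent, in every characteristic. So $F=G=0$ defines the closure of $X$ in this chart, and the closure has the stated properties. ∎

By Lemma 2 and [SGA7, XIII, 2.1.9], the boundary contributes no vanishing cycles.

By the Jacobian criterion, a point of a fibre of $X$ is singular exactly when all the $x_i^2$ are equal. The singular points are therefore the sign vectors $(\epsilon_1:\dots:\epsilon_k)$, $\epsilon_i=\pm1$, with $\sum\epsilon_i=0$ in the ground field. In characteristic zero these are the vectors with $n$ minus signs, which we call *balanced*.

In the Grothendieck group of $G_{\mathbb Q_p}$ we obtain
$$\Phi_p:=\chi(X_{\mathbb Q_p})-\chi(X_{\mathbb F_p})=\sum_i(-1)^i\Big[\Big(\bigoplus_{x}(R^i\Phi\,\overline{\mathbb Q}_\ell)_x\Big)^{\rm sgn}\Big],$$
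where $x$ runs over the singular points of $X_{\mathbb F_p}$. Lemma 1 now gives
$$\big[V_\ell|_{G_{\mathbb Q_p}}\big]=[H_p]-1-\delta_4\mathbb L^n-\mathbb L^2\,\Phi_p . \tag{6}$$

## 4. Nodes

Let $Y$ be a hypersurface in a smooth $\mathbb Z_p$-scheme of relative dimension $k-2$. We allow $p=2$. Call $y\in Y(\mathbb F_p)$ a *node* if the equation of the special fibre at $y$ begins with a quadratic form $Q$ whose polar bilinear form is nondegenerate.

The quadric $E=\{Q=0\}\subset\mathbb P^{k-3}$ is then smooth of even dimension, so it has two families of maximal linear subspaces. The group $G_{\mathbb Q_p}\times\operatorname{Aut}_{\mathbb Z_p}(Y,y)$ permutes these families through a character $\xi$ with values $\pm1$. This character has the following standard properties in every characteristic:

- it is trivial on inertia;
- $\xi(\mathrm{Frob}_p)=1$ exactly when $Q$ is split over $\mathbb F_p$;
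- $\xi=-1$ on an automorphism that acts on the tangent space as the reflection in a vector $h$ with $Q(h)\ne0$.

**Lemma 3.** *If a singular point of the generic fibre specializes to the node $y$, then $(R\Phi)_y=0$. Otherwise $(R\Phi)_y$ is concentrated in degree $k-3$, where it is equivariantly isomorphic to $\xi\otimes\overline{\mathbb Q}_\ell(1-n)$.*

*Proof.* This is classical Picard–Lefschetz theory; we spell out the equivariance. By [SGA7, XV, 1.3.2], the henselization of $Y$ at $y$ is that of $\widetilde Q=c$, where $\widetilde Q$ is a nondegenerate quadratic form over $\mathbb Z_p$ and $c\in p\mathbb Z_p$.

The first case is $c=0$. Blowing up the vertex section gives a smooth scheme with smooth exceptional divisor. Proper and smooth base change then give $(R\Phi)_y=0$.

Now let $c\ne0$, and put $d=k-3$. By [SGA7, XV, §2.2], $(R\Phi)_y$ has rank one and is concentrated in degree $d$. Hence the natural map
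$$H^d_{\{y\}}(Y_{\bar s},\overline{\mathbb Q}_\ell)\longrightarrow H^d_{\{y\}}(Y_{\bar s},R\Psi)\cong (R^d\Phi)_y^\vee(-d)$$
is injective. The isomorphism here is local duality [I1, §4].

Blow up $y$ in the special fibre. The Gysin sequence identifies the source of this map with the cokernel of the hyperplane class $H^{d-3}(E)(-1)\to H^{d-1}(E)$. That cokernel is one-dimensional, spanned by the difference of the two families. It is therefore $\xi\otimes\overline{\mathbb Q}_\ell(2-n)$, and the injection is an isomorphism. All these maps are canonical, so dualizing proves the lemma. ∎

We will apply the lemma to $\mathfrak S_k$-orbits of nodes with stabilizer $\mathfrak S_b\times\mathfrak S_{k-b}$, whose transpositions act as reflections. Then $\xi$ restricts to the sign character of the stabilizer. By Frobenius reciprocity, such an orbit, in the second case of Lemma 3, contributes
$$-\mathbb L^{n-1}\ \text{ if $Q$ is split},\qquad -\eta\,\mathbb L^{n-1}\ \text{ otherwise} \tag{7}$$
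to the sign part of the vanishing cycles.

**Proposition 4.** *For odd $p$, we have $\Phi_p=-\mathbb L^{n-1}(c_p^++c_p^-\eta)$.*

*Proof.* The orbits of singular points of $X_{\mathbb F_p}$ are represented by sign vectors with $b=n-jp$ minus signs, for $0\le j\le\lfloor n/p\rfloor$. Put $x_i=\epsilon_i(1+u_i)$. In characteristic $p$ the equations become
$$\sum\epsilon_iu_i=0,\qquad \sum\frac{\epsilon_iu_i^2}{1+u_i}=0.$$
The vector $\mathbf 1=(1,\dots,1)$ is isotropic for $\sum\epsilon_iu_i^2$. So the point is a node, and $Q$ is the induced form on $\mathbf 1^\perp/\langle\mathbf 1\rangle$. This form is Witt equivalent to $\sum\epsilon_iu_i^2$, so its signed discriminant is $(-1)^{n+b}=(-1)^j$.

The balanced vectors specialize exactly to the nodes with $j=0$. For $j>0$, the stabilizer is $\mathfrak S_b\times\mathfrak S_{k-b}$ and its transpositions act as reflections. The result follows from (7). ∎

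## 5. The triple point at 2

The only singular point of $X_{\mathbb F_2}$ is $o=(1:\dots:1)$. Write $e_j$ and $p_j$ for the elementary symmetric functions and the power sums in $k$ variables. Over $\mathbb F_2$, define
$$\widetilde C=\Big\{v\in\mathbb A^k:\ e_1=n,\ \ e_2+p_3=\tbinom{n+1}2\Big\},\qquad \widetilde D=\{v\in\mathbb A^k:\ e_1=p_3=0\}.$$

In characteristic 2, the translation $v\mapsto v+t\mathbf 1$ fixes $e_1$. It adds $te_1+nt^2$ to $e_2$, and it adds $te_1^2+t^2e_1$ to $p_3$. So $\widetilde C$ and $\widetilde D$ are stable under translation. Put
$$C=\widetilde C/\mathbb G_a,\qquad D=(\widetilde D\smallsetminus\langle\mathbf 1\rangle)/(\mathbb G_a\rtimes\mathbb G_m).$$

The variety $D$ is the cubic $p_3=0$ in the projective space of $\{e_1=0\}/\langle\mathbf 1\rangle$. It is smooth, because $dp_3=\sum v_i^2\,dv_i$ is a multiple of $de_1$ only when all the $v_i$ are equal.

**Lemma 5.** *The singular points of $C$ are the classes of the indicator vectors $\mathbf 1_B$ of the subsets $B\subset\{1,\dots,k\}$ with $|B|\equiv n\pmod4$, where $B$ is taken up to complement. They are split nodes. A transposition preserving $B$ acts on the tangent space as a reflection.*

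*Proof.* We have $\partial(e_2+p_3)/\partial v_i=e_1+v_i+v_i^2$. So a point is singular exactly when $v_i+v_i^2$ is independent of $i$, that is, when all the differences $v_i-v_j$ lie in $\mathbb F_2$. After a translation, $v=\mathbf 1_B$.

Put $b=|B|$. The vector $\mathbf 1_B$ lies on $\widetilde C$ exactly when
$$b\equiv n\quad\text{and}\quad\tbinom{b+1}2\equiv\tbinom{n+1}2\pmod 2.$$
Together, these conditions say that $b\equiv n\pmod 4$.

The quadratic term at this point is
$$Q_B(h)=e_2(h)+\sum_{i\in B}h_i^2\qquad\text{on }\{e_1=0\}/\langle\mathbf 1\rangle .$$
Its polar form is $\sum h_ih_i'$, which is nondegenerate on this space. If $(i\,j)$ preserves $B$, then $Q_B(\mathbf 1_{\{i,j\}})=1$. The transposition acts by $h\mapsto h+(h_i+h_j)\mathbf 1_{\{i,j\}}$, which is the reflection in this vector.

Finally, let $I\subset\{1,\dots,k\}$ have even size, and write $\mathrm i=\sqrt{-1}$. Since $\binom{|I|}2\equiv|I|/2\pmod 2$, we have $(-1)^{Q_B(\mathbf 1_I)}=\mathrm i^{\,|I|-2|I\cap B|}$. As $8\mid k-2b$,
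$$\sum_{|I|\text{ even}}(-1)^{Q_B(\mathbf 1_I)}=\operatorname{Re}\big((1+\mathrm i)^{k-b}(1-\mathrm i)^b\big)=2^n\cos\frac{\pi(k-2b)}4=2^n .$$
This sum is positive, so $Q_B$ has Arf invariant zero and is split. ∎

**Proposition 6.** *We have*
$$\Phi_2=\chi(C)+(1-\mathbb L)\,\chi(D)-\lfloor k/8\rfloor\,\mathbb L^{n-1}.$$

*Proof.* The scheme $X_{\mathbb Z_2}$ is a hypersurface in the smooth $\mathbb Z_2$-scheme $Z=\{\sum x_i=0\}\subset\mathbb G_m^k/\mathbb G_m$. Normalize $x_k=1$ and put $x_i=1+u_i$. Then $u_k=0$ and $p_1(u)=-k$. The functions $u_1,\dots,u_{k-2}$ identify $Z$ with an open subscheme of $\mathbb A^{k-2}$. The maximal ideal of the closed point $o$ is $\mathfrak m=(2,u_1,\dots,u_{k-2})$.

On $Z$ we have $p_2(u)=k^2-2e_2(u)$. So the equation $f=\sum x_i^{-1}$ of $X$ satisfies
$$f\equiv k-p_1(u)+p_2(u)-p_3(u)=8\tbinom{n+1}2-2e_2(u)-p_3(u)\pmod{\mathfrak m^4}.$$
Let $w$ and $v_i$ be the classes of $2$ and $u_i$ in $\mathfrak m/\mathfrak m^2$. They satisfy $v_k=0$ and $e_1(v)=nw$. Then $f\in\mathfrak m^3$, with initial form
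$$\tbinom{n+1}2w^3+w\,e_2(v)+p_3(v). \tag{8}$$

Blow up the closed point $o$ of $Z$, and let $X'$ be the strict transform of $X$. The map $X'\to X$ is proper, $\mathfrak S_k$-equivariant, and an isomorphism on generic fibres. Its fibre over $o$ is the projective cubic $\overline C$ defined by (8).

The open part $w\ne0$ of $\overline C$ is $C$, and the closed part $w=0$ is $D$. These identifications are equivariant, because $v_i-v_j$ is the class of $x_i/x_j-1$. By proper base change,
$$(R\Psi_X)_o=R\Gamma(\overline C_{\overline{\mathbb F}_2},R\Psi_{X'}).$$
The constant stalk at $o$ has no sign part, so $\Phi_2$ is the sign Euler characteristic of this complex. We compute the contributions of $D$ and $C$ separately.

*The contribution of $D$.* A point of $D$ lies in a chart of the blow-up where some $u_i$ with $i\le k-2$ generates $\mathfrak m$. Say $i=1$. Put $t=u_1$, $\tau=2/t$ and $y_j=u_j/t$. The chart is open in
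$$\operatorname{Spec}\mathbb Z_2[t,\tau,y_2,\dots,y_{k-2}]/(t\tau-2),$$
and $X'$ is defined there by $f/t^3$. Modulo $(t,\tau)$, this function is the dehomogenized equation of $D$. Since $D$ is smooth, one of its $y_j$-derivatives is nonzero at the point.

Hence $X'$ is smooth over $\mathbb Z_2[t,\tau]/(t\tau-2)$ along $D$. Its special fibre has two branches there, one of which is $\overline C$. Both $\mathfrak S_k$ and the Galois group preserve each branch. The description of semistable nearby cycles [I1, §3] therefore gives, equivariantly,
$$R^0\Psi|_D=\overline{\mathbb Q}_\ell,\qquad R^1\Psi|_D=\overline{\mathbb Q}_\ell(-1),\qquad R^i\Psi|_D=0\quad(i>1).$$
So $D$ contributes $(1-\mathbb L)\chi(D)$.

*The contribution of $C$.* The chart with coordinates $u_i/2$ is smooth over $\mathbb Z_2$. In it, $X'$ is the hypersurface $f/8=0$, whose special fibre is $C$. So $C$ contributes $\chi(C)$ together with the vanishing cycles at the nodes of Lemma 5.

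The orbits of these nodes are indexed by $|B|=n-4j$, for $0\le j\le\lfloor k/8\rfloor$. A balanced sign vector has $u_i/2\in\{0,-1\}$, and it specializes to $\mathbf 1_B$, where $B$ is its set of minus signs. Thus the singular points of the generic fibre specialize exactly to the nodes with $j=0$. These nodes contribute nothing, by Lemma 3.

Each of the other $\lfloor k/8\rfloor$ orbits has stabilizer $\mathfrak S_{|B|}\times\mathfrak S_{k-|B|}$. By Lemma 5 and (7), each contributes $-\mathbb L^{n-1}$. ∎

## 6. Frobenius on the two cubics

For $\Delta\ne0$, the coefficient of $T^k$ in $(1+ST+\Delta T^2)^{-1}$ is $\Delta^n\,\Theta(S^2/\Delta)$, where
$$\Theta(z)=\sum_{j=0}^n(-1)^j\binom{k-j}{j}z^{n-j},\qquad \Theta(4\cos^2\varphi)=\frac{\sin((k+1)\varphi)}{\sin\varphi}.$$
We need four values of this polynomial:

- $\Theta(0)=(-1)^n$ and $\Theta(4)=k+1$;
- $\Theta(1)=1,0,-1$ for $k\equiv0,2,4\pmod 6$, respectively;
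- $\Theta(2)=1,1,-1,-1$ for $k\equiv0,2,4,6\pmod 8$, respectively.

They give
$$\Big\lfloor \frac k6\Big\rfloor=\frac{\Theta(4)+2\Theta(1)-3}6,\qquad \Big\lfloor \frac k8\Big\rfloor=\frac{\Theta(4)+2\Theta(2)+\Theta(0)-4}8. \tag{9}$$

For $\rho\in\{1,2,4\}$ put $A_\rho=\big(\Theta(\rho)+(\rho-1)\Theta(0)\big)/\rho$, and set
$$\kappa_\pm=\frac{A_1}3\pm\frac{A_2}2+\frac{A_4}6,\qquad \kappa_0=\frac{A_2+A_4}2 .$$
By (9),
$$\kappa_-=\frac{\Theta(4)+8\Theta(1)-6\Theta(2)-3\Theta(0)}{24}=\Big\lfloor \frac k6\Big\rfloor-\Big\lfloor \frac k8\Big\rfloor=c_2^- . \tag{10}$$

**Proposition 7.** *We have*
$$\chi(C)=\mathbb L^{n-2}(\kappa_+\mathbb L-\kappa_0-\kappa_-\eta),\qquad \chi(D)=\mathbb L^{n-2}(\kappa_++\kappa_-\eta).$$

*Proof.* Let $q=2^r$, $\eta_q=(-1)^r$ and $\psi(x)=(-1)^{\operatorname{Tr}_{\mathbb F_q/\mathbb F_2}(x)}$. It suffices to compare traces of $\mathrm{Frob}_q$ for all $r\ge1$.

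*Step 1: an averaging formula.* Let $g:\mathbb F_q\to\mathbb C$ take values of modulus one. Suppose that
$$g(v+t)=g(v)g(t)\,\psi(P(v,t)),$$
where $P$ is biadditive. Let $R=\{t:\psi(P(v,t))=1\text{ for all }v\}$, and suppose that $\rho=|R|\in\{1,2,4\}$. Put $S_\beta=\sum_vg(v)\psi(\beta v)$. Expanding the square gives
$$|S_\beta|^2=q\sum_{t\in R}g(t)\psi(\beta t).$$
The restriction of $g$ to $R$ is a character. As $\beta$ varies, $\psi(\beta\,\cdot)$ runs equally often through all characters of $R$. Hence $|S_\beta|^2/q=\rho$ for $q/\rho$ values of $\beta$, and $S_\beta=0$ for the others. Therefore
$$\sum_{\beta\in\mathbb F_q}\Theta(|S_\beta|^2/q)=qA_\rho . \tag{11}$$

*Step 2: the cubic $D$.* For a monic polynomial $f$, let $e_j$ and $p_j$ denote the symmetric functions of its roots. In characteristic 2, Newton's identity reads $p_3=e_1^3+e_1e_2+e_3$. We detect the equations of $\widetilde D$ with the $q^2$ multiplicative functions $\lambda(f)=\psi(\alpha p_3+\beta e_1)$.

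If $\alpha=0$, then $L(\lambda,T)^{-1}$ is $1$ or $1-qT$, and has no $T^k$ term.

Let $\alpha\ne0$. Summing over $e_3$ shows that $L(\lambda,T)$ has degree at most 2. In degree 2, summing over $e_2$ forces $e_1=0$. So
$$L(\lambda,T)=1+ST+qT^2,\qquad S=\sum_v\psi(\alpha v^3+\beta v)\in\mathbb R .$$
The $T^k$ coefficient of its inverse is $q^n\Theta(|S|^2/q)$.

Step 1 applies with $P=\alpha(v^2t+vt^2)$. Since $\psi(x)=\psi(x^2)$, we have $\psi(P)=\psi(v^2(\alpha t+\alpha^2t^4))$. Thus
$$R=\{0\}\cup\{t:t^3=1/\alpha\}.$$
If $r$ is odd, then $\rho=2$ for every $\alpha$. If $r$ is even, then $\rho=4$ for one third of the $\alpha\in\mathbb F_q^\times$ and $\rho=1$ for the rest. In both cases the average of $A_\rho$ is $\kappa_++\eta_q\kappa_-$. By (4), (5) and (11),
$$s_{\widetilde D}(q)=q^{-2}\cdot q^n\cdot q(q-1)\,(\kappa_++\eta_q\kappa_-).$$
The line $\langle\mathbf 1\rangle$ contributes zero. So (3) gives $s_D(q)=q^{n-2}(\kappa_++\eta_q\kappa_-)$, as claimed.

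*Step 3: the $L$-functions for $C$.* Let $W$ be the additive group of Witt vectors of length two over $\mathbb F_q$. It is the set $\mathbb F_q^2$ with the law
$$(x,y)+(x',y')=(x+x',\,y+y'+xx').$$
The map
$$\gamma(f)=(e_1,\ e_2+p_3)=(e_1,\ e_1^3+(1+e_1)e_2+e_3)\in W$$
satisfies $\gamma(ff')=\gamma(f)+\gamma(f')$. Put $\omega=(1,1)$. Then $n\omega=(n,\binom{n+1}2)$, so the equations of $\widetilde C$ say precisely that $\gamma(f)=n\omega$. By orthogonality,
$$s_{\widetilde C}(q)=q^{-2}\sum_{\lambda\in\widehat W}\lambda(\omega)^{-n}\cdot\big(\text{coefficient of }T^k\text{ in }L(\lambda\circ\gamma,T)^{-1}\big). \tag{12}$$

Each character $\lambda$ satisfies $\lambda(0,y)=\psi(\alpha y)$ for a unique $\alpha\in\mathbb F_q$. The $q$ characters with a given $\alpha$ are the twists of any one of them by $(x,y)\mapsto\psi(\beta x)$. As in Step 2, those with $\alpha=0$ contribute nothing.

Let $\alpha\ne0$. Summing over $e_3$ shows that $L(\lambda\circ\gamma,T)=1+ST+\Delta T^2$. In degree 2, summing over $e_2$ now forces $e_1=1$. Hence
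$$\Delta=q\lambda(\omega),\qquad S=\sum_vg(v),\qquad\text{where } g(v)=\lambda(v,v^3).$$
In $W$ we have $(v,v^3)+(v+1,(v+1)^3)=\omega$. So $g(v+1)=\lambda(\omega)\overline{g(v)}$, and $S=\lambda(\omega)\overline S$. It follows that $S^2/\Delta=|S|^2/q$. The term of $\lambda$ in (12) is therefore
$$\lambda(\omega)^{-n}\Delta^n\,\Theta(S^2/\Delta)=q^n\,\Theta(|S|^2/q).$$

The addition law shows that Step 1 applies to $g$, with $P=\alpha(vt+v^2t+vt^2)$. Here $\psi(P)=\psi\big(v^2(\alpha t+\alpha^2t^2+\alpha^2t^4)\big)$, so
$$R=\{0\}\cup\{t:t^3+t=1/\alpha\}.$$
Let $\nu_\rho$ be the number of $\alpha\ne0$ with $|R|=\rho$. By (11), (12) and (3),
$$s_C(q)=q^{n-2}(\nu_1A_1+\nu_2A_2+\nu_4A_4). \tag{13}$$

*Step 4: counting.* Clearly $\nu_1+\nu_2+\nu_4=q-1$. Counting the elements $t\notin\mathbb F_2$ gives $\nu_2+3\nu_4=q-2$.

The number $6\nu_4$ counts ordered pairs of distinct elements $t,t'\notin\mathbb F_2$ with $t^3+t=t'^3+t'$. These pairs are the points of the affine conic $t^2+tt'+t'^2=1$ other than $(0,1)$, $(1,0)$ and $(1,1)$. The conic has $q-\eta_q$ points. Hence
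$$\nu_4=\frac{q-3-\eta_q}6,\qquad \nu_2=\frac{q-1+\eta_q}2,\qquad \nu_1=\frac{q-\eta_q}3 .$$
Substituting in (13) gives $s_C(q)=q^{n-2}(q\kappa_+-\kappa_0-\eta_q\kappa_-)$, as claimed. ∎

In particular, $\kappa_+$ and $\kappa_0$ are integers, since they are multiplicities in a virtual representation. Combining Propositions 6 and 7 with (10), we obtain
$$\Phi_2=-(\kappa_0-\kappa_+)\,\mathbb L^{n-2}-\mathbb L^{n-1}(c_2^++c_2^-\eta). \tag{14}$$

## 7. Proofs of the main results

**Proof of Theorem A.** Fix $p$, and choose $\ell\ne p$. By (6), Proposition 4 and (14), there is an integer $a_p$ such that
$$\big[V_\ell|_{G_{\mathbb Q_p}}\big]=[H_p]-1+a_p\mathbb L^n+\mathbb L^{n+1}(c_p^++c_p^-\eta). \tag{15}$$

Let $(\mathcal V,N)$ be the Frobenius-semisimple Weil–Deligne representation at $p$. The Weil group acts semisimply on $\mathcal V$, and the class of $\mathcal V$ is (15). Every term in (15) is unramified, so inertia acts trivially on $\mathcal V$.

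Write $\mathcal V_j$ for the part of weight $j$. By (F3) and (15),
$$\mathcal V_j=0\quad(j>k+2),\qquad [\mathcal V_{k+2}]=\mathbb L^{n+1}(c_p^++c_p^-\eta),\qquad \mathcal V_{k+1}\cong U_p^{\rm ss}.$$
By the purity statement in (F2), $\mathcal V_j=0$ for $j<k$, and $N$ maps $\mathcal V_{k+2}$ isomorphically onto $\mathcal V_k$. Since $N$ lowers weights by two, it kills $\mathcal V_{k+1}$ and $\mathcal V_k$. A Frobenius eigenbasis of $\mathcal V_{k+2}$, together with its image under $N$, gives the stated decomposition. ∎

**Proof of Theorem B.** By Theorem A, the conductor exponent at $p$ is $c_p$, and
$$\det(1-T\,\mathrm{Frob}_p\mid\ker N)=M_p(T)(1-p^nT)^{c_p^+}(1+p^nT)^{c_p^-}.$$
Inertia acts trivially on $\mathcal V$. So for the standard additive character and Haar measure, the local $\varepsilon$-factor is [T, §4.1]
$$\varepsilon_p(s)=\det(-p^{-s}\mathrm{Frob}_p\mid\mathcal V/\ker N)=(-1)^{c_p^+}p^{\,c_p(n+1-s)}.$$

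At infinity, the $j$-th pair of Hodge types in (F1) contributes the factor $\Gamma_{\mathbb C}(s-2j)$ and the root number $\mathrm i^{\,k+2-4j}=(-1)^{n+1}$ [T, §§3 and 4.4]. By the duplication formula, the product of the gamma factors is a constant multiple of $\pi^{-ms/2}\prod_{j=1}^m\Gamma((s-j)/2)$.

The product of the archimedean root numbers is $(-1)^{(n+1)m/2}$. It equals $1$ if $n$ is odd. If $n$ is even, then $m/2=n/2-1$, and it equals $-1$ exactly when $8\mid k$. In both cases it is $(-1)^{\delta_8}$.

Since $t_k=\delta_8+\sum_pc_p^+$, we obtain
$$\varepsilon(V,s)=(-1)^{t_k}\,\mathfrak N^{\,n+1-s}.$$
The function $\Lambda_k(s)$ is a constant multiple of $\mathfrak N^{s/2}\Lambda(V,s)$. By (F1), $\Lambda(V^\vee,1-s)=\Lambda(V,k+2-s)$. The functional equation in (F2) is therefore the asserted one. ∎

**Proof of Corollary C.** By Theorem A and the independence of $\ell$ in (F2), inertia acts trivially on every local Weil–Deligne representation of $V_\ell$, including the one at $\ell$. This is semistability.

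A faithful representation of the component group of the Zariski closure lies in the Tannakian category generated by $V_\ell$. It is thus semistable at every prime. Having finite image, it is unramified at every prime, so it is trivial by Minkowski's theorem. ∎

**Examples.** For $k=6$ and $k=8$, the theorem gives conductor 6 and Euler polynomials $1+8T$ and $1-16T$ at 2. This agrees with the known identities $L(V,s)=L(f,s-2)$, where $f$ is the newform of level 6 and weight 4 or 6, with $a_2(f)=-2$ or $4$ respectively. The first new cases, $k=10,12,14$, have conductors $30,180,1260$ and signs $+1,-1,-1$.
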